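\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title{Rudvalis card shuffles without cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on $S_n$ generated by the transposition $(1\,2)$, the cycle $(1\,2\cdots n)$ and one further permutation $\sigma$. Diaconis asked whether $\sigma$ can appreciably reduce the mixing time, which is of order $n^3\log n$ without it, and recorded the conjecture that all such walks have a cutoff. We disprove the conjecture. For every $\beta\in(1/2,1)$ we find $\sigma$ for which the total variation mixing time is of order $n^{2\beta}$ and there is no cutoff. Outside a discrete set of values of $\beta$ we identify the limit profile, which is given by the range of a Brownian motion. The construction also gives $4$-regular Cayley graphs of $S_n$ and of $A_n$ without cutoff. For another choice of $\sigma$ the mixing time is of the optimal order $n\log n$.
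\end{abstract}

\maketitle

\section{Introduction}

The time that a shuffle needs to mix a deck can often be read from a scaling limit. One paints the cards in two colours, finds the macroscopic equation for the density of one colour, and waits until its solution is as flat as the equilibrium fluctuations allow. When the equation is deterministic, so is the waiting time, and one expects the distance to equilibrium to drop abruptly from one to zero. This is the \textit{cutoff phenomenon}~\cite{Dia96}.

The adjacent transposition shuffle is a standard example. Its colours follow the heat equation, and its cutoff was proved by Lacoin~\cite{Lac} on the segment and by Defant~\cite{Def} on the cycle. The \textit{Rudvalis shuffle} and its variants use only two moves, a rotation of the deck by one position and an exchange of two neighbouring cards at a fixed place. They mix in order $n^3\log n$ steps~\cite{Hil,DSC,Wil}, and Jiang~\cite{Jia} recently proved cutoff, with a Gaussian profile, for the original shuffle. At shorter times, Gon\c calves, Jara, Marinho and Moreira~\cite{GJMM} found an unusual behaviour. When the rotation has no drift, the diffusive limit of the colours is \emph{random}: it solves an equation with transport noise, whose solution is the initial profile translated by a single Brownian motion.

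In \cite[Question 3]{Dia13}, Diaconis considers the generating set $\{(1\,2),(1\,2\cdots n)\}$ and asks whether one can add an element $\sigma$ that appreciably speeds up the walk. He continues: ``For $S_n$, it is conjectured that all such walks have a sharp cutoff.'' With generating sets of unbounded size it is easy to destroy a cutoff, by making one card move very rarely. With boundedly many generators there are good reasons to believe in it. The irreducible representations of $S_n$ have dimension $1$ or at least $n-1$ for $n\geq5$, and high multiplicity of eigenvalues is the explanation of cutoff proposed in~\cite{Dia96}. For lazy symmetric walks it does imply cutoff in $\ell^2$, by the criterion of Chen and Saloff-Coste~\cite{CSC}. We know of no earlier counterexample in total variation on $S_n$ or $A_n$ with boundedly many generators of fixed weights.

In this work we use the random transport of~\cite{GJMM} to disprove the conjecture. We split the deck into a large \textit{chamber} and a \textit{belt} of about $n^\beta$ consecutive positions. The extra move stirs the chamber quickly and acts on the belt as a rotation. The colours in the belt are then carried by one Brownian motion, and they are renewed only when they reach the chamber. We prove that the deck becomes mixed exactly when this motion has swept the length of the belt a certain number of times. That number depends on $\beta$ but not on $n$, so the time it takes remains random in the limit. We obtain the whole limit profile in this way. With an empty belt the mixing time is of order $n\log n$, which gives the best possible answer to the first part of the question.

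The closest known mechanism is that of the lamplighter walk on a cycle, whose mixing is governed by a cover time that does not concentrate~\cite{HJ,PR}. There, a visit randomizes a lamp independently of everything else. Here the chamber is a finite reservoir which remembers the cards it has given away, and one sweep is never enough. Several of our tools are borrowed. The extra move combines Kassabov's expanders~\cite{Kas} with the commutator trick of Neumann and Neumann~\cite{NN}, and the optimal speed-up is a short consequence of these two ideas. We compare the stirring with a perfect shuffle by means of entropy increments, as in~\cite{KV,BDKY}. For the upper bound we reveal the cards one at a time, following Morris~\cite{Mor}, in a random order and together with their trajectories, as in~\cite{Def}.

Section~\ref{s2} defines the shuffles and states the results. In Section~\ref{s3} we prove the optimal speed-up and a replacement lemma for the chamber. Section~\ref{s4} derives the limit profile, and Section~\ref{s5} constructs the extra move.

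\section{Notation and results}\label{s2}

\subsection{The shuffle with an extra move}
Positions are the elements of $\bb Z_n=\{1,\dots,n\}$, and each card is named after its initial position. Let $c(z)=z+1$ and $\tau=(1\,2)$. Write $n=M+N$ with $M\geq2$, and call
\[
B=\{1,\dots,M\}\qquad\text{and}\qquad \Gamma=\{M+1,\dots,n\}
\]
the \textit{chamber} and the \textit{belt}. For $W\subset\bb Z_n$, let $\Sym(W)$ and $\Alt(W)$ be the groups of all permutations and of even permutations supported in $W$. Our extra move has the form
\[
\sigma=c^{-1}h,\qquad h\in\Sym(B).
\]

Fix a probability vector $p$, not depending on $n$, on the six letters $\id,\tau,c,c^{-1},\sigma,\sigma^{-1}$. We always assume that
\begin{equation}\label{weights}
p_c>0,\qquad p_\sigma>0,\qquad p_c+p_\sigma<1.
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent letters with law $p$, let $\mu$ be their law as elements of $S_n$, and put $X_t=\xi_t\cdots\xi_1$. Thus $X_t(x)$ is the position of card $x$ at time $t$, and $X_t$ has law $\mu^{*t}$.

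The \textit{rotation} $Y_t$ is the walk on $\bb Z$, started at $0$, which moves by $+1$ at the letters $c,\sigma^{-1}$, by $-1$ at the letters $c^{-1},\sigma$, and stays put otherwise. It has no drift when
\begin{equation}\label{drift}
p_c+p_{\sigma^{-1}}=p_{c^{-1}}+p_\sigma=:v/2,
\end{equation}
and in that case $v$ is the variance of one step.

\begin{remark}\label{examples}
Conditions \eqref{weights} and \eqref{drift} hold for the uniform law on $\{\tau,c,\sigma\}$, which is the walk in \cite[Question 3]{Dia13}; there $v=2/3$. They also hold for the simple random walks on the undirected Cayley graphs generated by $\{\tau,c,\sigma\}$ and by $\{c,\sigma\}$, and for the lazy versions of these three walks.
\end{remark}

\subsection{Stationary measure and mixing time}
The uniform measure $\mathsf U$ on $S_n$ is stationary. For $\varepsilon\in(0,1)$ we set
\[
d_n(t)=\|\mu^{*t}-\mathsf U\|_{\TV},\qquad \tmix(\varepsilon)=\min\{t;\ d_n(t)\leq\varepsilon\}.
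\]
The function $d_n$ is nonincreasing.

\begin{definition}
The shuffle has a cutoff if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ as $n\to\infty$, for every $\varepsilon\in(0,1)$.
\end{definition}

\subsection{The choice of the extra move}
Let $H=\Sym(B)$ if $h$ is odd and $H=\Alt(B)$ if $h$ is even. The next theorem contains all that we need to know about $h$. Its proof is postponed to Section~\ref{s5}.

\begin{theorem}\label{move}
There are absolute constants $M_0,C_0$ such that, whenever $M_0\leq M\leq n$, there is $h\in\Sym(B)$, of either prescribed parity, with the following property. For every vector $f$ in a unitary representation of $S_n$,
\begin{equation}\label{kazhdan}
\max_{g\in H}\|gf-f\|\leq C_0\max_{g,g'\in\{c,\sigma\}}\|gg'f-f\|.
\end{equation}
\end{theorem}

From now on $h$ is given by Theorem~\ref{move}, and it is odd unless we say otherwise.

\subsection{Optimal speed-up}
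For any choice of $\sigma$, the law $\mu^{*t}$ charges at most $6^t$ permutations, so that $d_n(t)\geq1-6^t/n!$. Hence no extra move can bring the mixing time below the order $n\log n$. Our first result says that this order is attained.

\begin{theorem}\label{fast}
Let $N=0$. There is $C=C(p)$ such that $d_n(\lceil Cn\log n\rceil)\to0$.
\end{theorem}

\subsection{Limit profiles}
Let $\{\mc B_s\}_{s\geq0}$ be a standard Brownian motion. Put $\zeta_0=0$ and
\[
\zeta_l=\inf\Big\{s\geq\zeta_{l-1};\ \max_{[\zeta_{l-1},s]}\mc B-\min_{[\zeta_{l-1},s]}\mc B=1\Big\},
\qquad \Phi_l(s)=\bb P(\zeta_l>s).
\]
The increments of $\zeta$ are independent and identically distributed, and by~\cite{Imh},
\[
\bb E\big[e^{-\lambda\zeta_l}\big]=\cosh\big(\sqrt{\lambda/2}\big)^{-2l}.
\]
So $\zeta_l$ has the law of a sum of $2l$ independent exit times of $\mc B$ from $(-1/2,1/2)$. In particular, for $l\geq1$ the function $\Phi_l$ decreases continuously from $1$ to $0$, and $0<\Phi_l(s)<1$ for all $s>0$. We can now state the main result.

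\begin{theorem}\label{profile}
Assume \eqref{drift}. Fix $\beta\in(1/2,1)$, and let $N=\lfloor n^\beta\rfloor$ and $\alpha=1/(2-2\beta)$. For every $s>0$,
\[
\Phi_{\lceil\alpha\rceil}(s)\leq\liminf_{n\to\infty}d_n\big(\lfloor sN^2/v\rfloor\big)
\leq\limsup_{n\to\infty}d_n\big(\lfloor sN^2/v\rfloor\big)\leq\Phi_{\lfloor\alpha\rfloor+1}(s).
\]
In particular, if $\alpha$ is not an integer, then
\[
\lim_{n\to\infty}d_n\big(\lfloor sN^2/v\rfloor\big)=\Phi_{\lceil\alpha\rceil}(s).
\]
If $n$ is odd, $h$ is even and $p_\tau=0$, then the walk lives on $A_n$, and the same statements hold for its distance to the uniform measure on $A_n$.
\end{theorem}

The profile is therefore $\Phi_2$ for $1/2<\beta<3/4$, it is $\Phi_3$ for $3/4<\beta<5/6$, and so on. We do not identify it at the endpoints. For every $\beta$, however, both bounds lie strictly between $0$ and $1$, and they tend to $1$ as $s\to0$ and to $0$ as $s\to\infty$. This gives the following.

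\begin{corollary}
In the setting of Theorem~\ref{profile}, $\tmix(\varepsilon)$ is of order $n^{2\beta}$ for every $\varepsilon\in(0,1)$, and
\[
\lim_{\varepsilon\to0}\ \liminf_{n\to\infty}\frac{\tmix(\varepsilon)}{\tmix(1-\varepsilon)}=\infty.
\]
In particular, none of the walks of Remark~\ref{examples} has a cutoff, even along a subsequence.
\end{corollary}

Throughout, $n$ is large, and $a\lesssim b$ means that $a\leq Cb$ for a constant $C$ depending only on $p$, $\beta$ and $s$.

\section{Mixing of the chamber}\label{s3}

In this section we prove Theorem~\ref{fast}. We then show that perfect shuffles of the chamber can be inserted into the walk at a small cost.

\subsection{Contraction}
In a unitary representation of $S_n$, let $P=\sum_g\mu(g)g$ and $\Pi=|H|^{-1}\sum_{g\in H}g$. The operator $\Pi$ is the orthogonal projection on the $H$-invariant vectors. The group acts on $\ell^2(S_n)$ and on $\ell^2(\bb Z_n)$, both taken with counting measure, by $(gf)(\cdot)=f(g^{-1}\,\cdot)$.

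\begin{lemma}\label{contraction}
There is $C_1=C_1(p)>1$ such that, in every unitary representation,
\begin{equation}\label{key}
\|f-\Pi f\|^2\leq C_1\big(\|f\|^2-\|P^2f\|^2\big).
\end{equation}
Moreover, for every $t\geq2$,
\begin{equation}\label{l2}
\sum_g\mu^{*t}(g)^2\leq |H|^{-1}+e^{-\lfloor t/2\rfloor/C_1}.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\|f\|^2-\|P^2f\|^2=\frac12\sum_{g,g'}\mu^{*2}(g)\mu^{*2}(g')\|gf-g'f\|^2.
\]
By \eqref{weights}, the mass of $\mu^{*2}$ is bounded below at the identity and at each product of two elements of $\{c,\sigma\}$. Since $\|f-\Pi f\|\leq\max_{g\in H}\|gf-f\|$, the bound \eqref{key} follows from \eqref{kazhdan}.

In $\ell^2(S_n)$ the kernel of $\Pi$ has codimension $n!/|H|$, and on this kernel $\|P^2f\|^2\leq(1-1/C_1)\|f\|^2$. By the min-max principle, all but at most $n!/|H|$ of the singular values $\lambda_i\in[0,1]$ of $P^2$ satisfy $\lambda_i^2\leq1-1/C_1$. H\"older's inequality for Schatten norms gives, for integers $u\geq1$,
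\[
n!\sum_g\mu^{*2u}(g)^2=\|P^{2u}\|_{\mathrm{HS}}^2\leq\sum_i\lambda_i^{2u}\leq \frac{n!}{|H|}+n!\,e^{-u/C_1}.
\]
The left-hand side of \eqref{l2} is nonincreasing in $t$, so \eqref{l2} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fast}]
Here $H=S_n$. By the Cauchy--Schwarz inequality and \eqref{l2},
\[
4d_n(t)^2\leq n!\sum_g\mu^{*t}(g)^2-1\leq n!\,e^{-\lfloor t/2\rfloor/C_1}.
\]
It suffices to take $C=3C_1$.
\end{proof}

\subsection{The replacement lemma}
From here on we assume \eqref{drift}. We denote the range of the rotation on a time interval by
\[
\mc R[u,u']=\max_{[u,u']}Y-\min_{[u,u']}Y.
\]
Given times $0=t_0<t_1<\dots<t_K$, let $G_i=X_{t_i}X_{t_{i-1}}^{-1}$. Let $U_1,\dots,U_K$ be independent, uniform on $H$ and independent of everything else, and define
\begin{equation}\label{tilde}
\widetilde X=U_KG_K\cdots U_1G_1.
\end{equation}

\begin{lemma}\label{replacement}
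If the times are deterministic and $t_i-t_{i-1}\geq u_0\geq n\log^2n$ for all $i$, then
\[
\|\Law(\widetilde X)-\mu^{*t_K}\|_{\TV}^2\lesssim\frac{K\log n}{\sqrt{u_0}}.
\]
\end{lemma}

\begin{proof}
Let $\mc S_u$ be the Shannon entropy of $X_u$, and take $u\geq u_0$. The entropy of a law is at least minus the logarithm of the sum of its squared masses. So \eqref{l2} gives
\[
\mc S_{\lfloor u/2\rfloor}\geq\log M!-\log4.
\]
On the other hand, $c^{-Y_u}X_u$ is a product of permutations supported in the sets $B-Y_t$, $t\leq u$. The union of these sets has at most $M+\mc R[0,u]$ points and is determined by the minimum and the maximum of $Y$ on $[0,u]$. Conditioning on these two numbers and on $Y_u$, and using $\bb E\,\mc R[0,u]\lesssim\sqrt u$, we get
\[
\mc S_u-\log M!\leq3\log(2u+1)+\bb E\,\mc R[0,u]\,\log n\lesssim\sqrt u\log n.
\]
The increment $\mc S_{u+1}-\mc S_u$ is the mutual information of $\xi_1$ and $X_{u+1}$, so it is nonincreasing in $u$. Therefore
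\begin{equation}\label{increment}
\mc S_{u+2}-\mc S_u\leq\frac4u\big(\mc S_u-\mc S_{\lfloor u/2\rfloor}\big)\lesssim\frac{\log n}{\sqrt u}.
\end{equation}

Let $D(\cdot|\cdot)$ denote relative entropy, and recall that $D(\nu|\nu')\geq\|\sqrt\nu-\sqrt{\nu'}\|^2$. For the unit vector $f=\sqrt{\mu^{*u}}$ of $\ell^2(S_n)$,
\begin{align*}
\mc S_{u+2}-\mc S_u&=\sum_g\mu^{*2}(g)\,D\big(g\mu^{*u}\,\big|\,\mu^{*(u+2)}\big)\\
&\geq\sum_g\mu^{*2}(g)\,\big\|gf-\sqrt{\mu^{*(u+2)}}\big\|^2\geq\|f\|^2-\|P^2f\|^2.
\end{align*}
The last inequality holds because a mean square deviation is smallest about the mean. By \eqref{key} and \eqref{increment}, we conclude that $\|f-\Pi f\|^2\lesssim\log n/\sqrt{u_0}$.

For $u=t_i-t_{i-1}$, the laws of $G_i$ and $U_iG_i$ are $f^2$ and $\Pi(f^2)$. By Jensen's inequality, their Hellinger affinity is
\[
\big\langle f,\sqrt{\Pi(f^2)}\big\rangle\geq\langle f,\Pi f\rangle=1-\|f-\Pi f\|^2.
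\]
Affinities multiply over independent coordinates. Hence the affinity $\mathfrak a$ of the sequences $(G_i)_{i\leq K}$ and $(U_iG_i)_{i\leq K}$ satisfies $1-\mathfrak a\lesssim K\log n/\sqrt{u_0}$. The square of their total variation distance is at most $2(1-\mathfrak a)$, and multiplying out the sequences cannot increase the distance.
\end{proof}

\section{Limit profiles}\label{s4}

This section is devoted to Theorem~\ref{profile}. Put
\[
\varrho=\frac Nn,\qquad r=\lfloor\alpha\rfloor+1,\qquad
T=2\big\lceil\max\{n,N^{4/3}\}\log^2n\big\rceil,\qquad \omega=\frac{\sqrt T\log n}{n}.
\]
These parameters satisfy
\begin{equation}\label{scales}
T=o(N^2),\qquad\omega=o(\varrho),\qquad\frac{N^2\log n}{T^{3/2}}\to0,\qquad
n\varrho^2\max\{\omega,\varrho^2\}^{r-1}\to0.
\end{equation}
Only the last limit needs a comment. If $\beta<3/4$, then $r=2$ and $\max\{\omega,\varrho^2\}\lesssim n^{-1/2}\log^2n$, while $n\varrho^2\leq n^{2\beta-1}$. If $\beta\geq3/4$, then $\omega\lesssim\varrho^2\log^2n$, while $n\varrho^{2r}\leq n^{1-r/\alpha}$.

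Let $V_1,V_2,\dots$ be independent, uniform on $\{0,\dots,T/2-1\}$ and independent of the letters. We use the times
\[
t_0=0,\qquad t_i=iT+V_i\quad(i\geq1).
\]
Let $K=K_n$ be any deterministic sequence with $vKT/N^2\to s$. We can choose it so that $t_K\leq\lfloor sN^2/v\rfloor$, and also so that the reverse inequality holds. Since $d_n$ is monotone, it is enough to prove the bounds of Theorem~\ref{profile} for $\bb E[d_n(t_K)]$. By Lemma~\ref{replacement} and \eqref{scales}, the conditional law of $\widetilde X$ given $V$ is within $o(1)$ of $\mu^{*t_K}$, uniformly in $V$.

Let $\Gamma_i=X_{t_i}^{-1}(\Gamma)$ be the set of cards that the original walk has in the belt at time $t_i$. We can rewrite \eqref{tilde} as
\begin{equation}\label{frame}
\widetilde X=X_{t_K}\,\pi_K\cdots\pi_1,\qquad\text{where }\pi_i=X_{t_i}^{-1}U_iX_{t_i}.
\end{equation}
We write $\mathbf P$ and $\mathbf E$ for probability and expectation conditional on all the letters and on $V$. Under $\mathbf P$, the sets $\Gamma_i$ are fixed, and the $\pi_i$ are independent and uniform on $\Sym(\bb Z_n\setminus\Gamma_i)$.

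\subsection{Transport along the belt}
A card at $z\in\Gamma$ at time $t$ moves to $z+Y_{t+1}-Y_t$ if this position is in $\Gamma$, and enters the chamber otherwise. This is the microscopic form of the transport noise of~\cite{GJMM}. It implies that
\begin{equation}\label{transport}
\text{exactly }\big(N-\mc R[u,u']\big)_+\text{ cards stay in the belt throughout }[u,u'].
\end{equation}
We therefore group the indices into \textit{rounds}. Let $k_0=1$ and, for $l\geq1$,
\[
\theta_l=\min\{u\geq t_{k_{l-1}};\ \mc R[t_{k_{l-1}},u]=N\},\qquad k_l=\lceil\theta_l/T\rceil+1,\qquad I_l=\{k_{l-1},\dots,k_l-1\}.
\]
Each $k_l$ is a stopping time for the filtration $\mc F_i$ generated by $V_1,\dots,V_i$ and $\xi_1,\dots,\xi_{t_i}$. So the durations $\theta_l-t_{k_{l-1}}$ are independent and identically distributed. By Donsker's theorem they converge in law to $\zeta_1$ after multiplication by $v/N^2$. Since $0<t_{k_l}-\theta_l\leq3T$, we obtain
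\begin{equation}\label{donsker}
\lim_{n\to\infty}\bb P(k_l>K)=\Phi_l(s).
\end{equation}

Every card visits the chamber in every round, but it may fail to be there at any of the times $t_i$. The sets that record this are
\[
E_{l,j}=\bigcap_{i\in I_{l+1}\cup\dots\cup I_{l+j}}\Gamma_i,\qquad l\geq0,\ j\geq1.
\]
The next two lemmas show that they are small.

\begin{lemma}\label{occupation}
For a card that starts in the chamber, the expected time spent in the belt during the first $2T$ steps is $\lesssim T^{3/2}/n$.
\end{lemma}

\begin{lemma}\label{evasion}
Let $\mc G$ be the event that $|E_{l,j}|\leq N\omega^j$ for all $l\geq0$ and $j\geq1$ with $l+j\leq r$. Then $\bb P(\mc G)\to1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{occupation}]
Let $y\in B$ and let $f\in\ell^2(\bb Z_n)$ be real. Then $\Pi f(y)$ is the average of $f$ over $B$. Also $\|f\|^2-\|P^2f\|^2\leq2\langle f,(1-P^2)f\rangle$. Hence \eqref{key} gives
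\[
f(y)^2\leq4C_1\langle f,(1-P^2)f\rangle+\frac2M\|f\|^2.
\]
Take $\lambda=1-1/T$ and $f=\sum_{u\geq0}\lambda^uP^{2u}\delta_y$. Since $(1-\lambda P^2)f=\delta_y$,
\[
f(y)=\lambda\langle f,(1-P^2)f\rangle+\frac1T\|f\|^2,
\]
and both terms are nonnegative. It follows that $f(y)^2\lesssim(T/n)f(y)$, that is, $f(y)\lesssim T/n$.

Now $P^t\delta_y$ is the law at time $t$ of a card started at $y$. Such a card thus makes on average $\lesssim T/n$ visits to $y$ at even times up to $2T$. By the strong Markov property at the first visit of each parity, the same bound holds for all the visits to $y$ up to time $2T$, from any starting position.

A card can leave the chamber only from one of the positions $1$, $M$ and $h^{-1}(1)$. So it leaves on average $\lesssim T/n$ times. Each time it lands on an endpoint of the belt, and it is back in the chamber at the latest when $Y$ has achieved a displacement of one unit in the appropriate direction. This waiting time exceeds $u$ with probability $\lesssim u^{-1/2}$, so its minimum with $2T$ has mean $\lesssim\sqrt T$. The lemma follows from the Markov property.
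\end{proof}

\begin{proof}[Proof of Lemma~\ref{evasion}]
Condition on $\mc F_{k_l}$ and take $x\in\Gamma_{k_l}$. Let $u$ be the first time after $t_{k_l}$ at which card $x$ is in the chamber. By \eqref{transport} we have $u\leq\theta_{l+1}$, so the index $i=\lceil u/T\rceil$ satisfies $k_l<i<k_{l+1}$. Even given all the letters, $t_i$ is uniform on a set of $T/2$ integers contained in $[u,u+2T]$. The strong Markov property at $u$ and Lemma~\ref{occupation} give
\[
\bb P(x\in E_{l,1}\mid\mc F_{k_l})\leq\bb P(x\in\Gamma_i\mid\mc F_{k_l})\lesssim\sqrt T/n.
\]
The set $E_{l,1}$ is contained in $\Gamma_{k_l}$ and is $\mc F_{k_{l+1}}$-measurable. Iterating over $j$ rounds, we get $\bb E|E_{l,j}|\lesssim N(\sqrt T/n)^j$. We conclude by Markov's inequality.
\end{proof}

For $i\geq0$ and $x\in\Gamma_i$, we will use the notation
\[
\last(i,x)=\max\{j\in\{0,\dots,i-1\};\ x\notin\Gamma_j\},
\]
with $\last(i,x)=-1$ if this set is empty.

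\subsection{Lower bound}\label{lower}
Paint black the cards that start in the belt, and let $Z(g)=|g(\Gamma)\cap\Gamma|$ count the black cards in the belt. Under $\mathsf U$ this variable is hypergeometric, with mean $n\varrho^2$ and variance at most $n\varrho^2$. Hence
\[
\mc A=\big\{g;\ |Z(g)-n\varrho^2|\geq\sqrt n\,\varrho\log n\big\}\qquad\text{satisfies}\qquad\mathsf U(\mc A)\to0.
\]
Let $\eta_i$ be the indicator function of $\pi_i\cdots\pi_1(\Gamma_0)$. By \eqref{frame}, $Z(\widetilde X)=\sum_{x\in\Gamma_K}\eta_K(x)$.

To compute its conditional mean we use an auxiliary Markov chain on the indices. From $i\geq0$ the chain picks $x$ uniformly in $\Gamma_i$ and jumps to $\last(i,x)$. Let $\mathfrak n$ be the number of jumps it takes to go from $K$ to $-1$. We denote its law and expectation, for given sets $\Gamma_i$, by $\widehat{\mathbf P}$ and $\widehat{\mathbf E}$.

\begin{lemma}\label{moments}
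The variance of $Z(\widetilde X)$ under $\mathbf P$ is at most its mean, and
\[
\mathbf E\,Z(\widetilde X)=n\varrho^2-M(1-\varrho)\,\widehat{\mathbf E}\big[(-N/M)^{\mathfrak n}\big].
\]
\end{lemma}

\begin{proof}
The function $\mathbf E\eta_i-\varrho$ has sum zero. Outside $\Gamma_i$ it equals a constant $a_i$, and on $\Gamma_i$ it is not changed by $\pi_i$. With $a_{-1}=1-\varrho$, its value at $x\in\Gamma_i$ is therefore $a_{\last(i,x)}$. This gives
\[
a_i=-\frac1M\sum_{x\in\Gamma_i}a_{\last(i,x)}\quad(i\geq0),\qquad\text{so}\qquad
a_K=(1-\varrho)\,\widehat{\mathbf E}\big[(-N/M)^{\mathfrak n}\big].
\]
The formula follows since $\mathbf E\,Z(\widetilde X)=n\varrho^2-Ma_K$.

For the variance, it suffices to check by induction on $i$ the classical fact that $\eta_i(x)$ and $\eta_i(y)$ have nonpositive covariance for $x\neq y$. If $x$ or $y$ is in $\Gamma_i$, this covariance is an average of such covariances for $\eta_{i-1}$. Otherwise, writing $w=\mathbf E\eta_{i-1}$ and summing over sites outside $\Gamma_i$,
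\[
\mathbf E[\eta_i(x)\eta_i(y)]\leq\frac{1}{M(M-1)}\sum_{z\neq z'}w(z)w(z')\leq\Big(\frac1M\sum_zw(z)\Big)^2=\mathbf E\eta_i(x)\,\mathbf E\eta_i(y).\qedhere
\]
\end{proof}

Let $R=\max\{l;\ k_l\leq K\}$ be the number of completed rounds. By \eqref{donsker}, $\bb P(R<\alpha)\to\Phi_{\lceil\alpha\rceil}(s)$. We will show that on this event the value $\mathfrak n=R+1$ typically dominates the expectation in Lemma~\ref{moments}.

Fix $\varepsilon\in(0,1/4)$. Let $\theta_0'=0$, and let $\theta'_l$ be the first time $u$ with $\mc R[\theta'_{l-1},u]=\lfloor(1-2\varepsilon)N\rfloor$. By induction $\theta'_l<t_{k_l}$. Donsker's theorem and \eqref{donsker} then give
\[
\bb P(\theta'_l<t_K<t_{k_l})\longrightarrow\Phi_l(s)-\Phi_l\big(s/(1-2\varepsilon)^2\big),
\]
which vanishes as $\varepsilon\to0$. Moreover, $T=o(N^2)$ implies that $\max_{i\leq K}\mc R[t_{i-1},t_i]/N\to0$ in probability. Consequently the event
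\[
\mc G_\varepsilon=\mc G\cap\{R<\alpha\}\cap\{\theta'_{R+1}\geq t_K\}\cap\Big\{\max_{i\leq K}\mc R[t_{i-1},t_i]\leq\varepsilon N\Big\}
\]
satisfies
\begin{equation}\label{Geps}
\lim_{\varepsilon\to0}\ \liminf_{n\to\infty}\bb P(\mc G_\varepsilon)=\Phi_{\lceil\alpha\rceil}(s).
\end{equation}

We work on $\mc G_\varepsilon$. Let $j_l$ be the least $j\leq K$ with $t_j\geq\theta'_l$, or $K$ if there is none. Then $0=j_0\leq\dots\leq j_{R+1}=K$, and $\mc R[t_{j_{l-1}},t_{j_l}]\leq(1-\varepsilon)N$ for each $l$. By \eqref{transport}, at least $\varepsilon N$ cards belong to all the sets $\Gamma_i$ with $j_{l-1}\leq i\leq j_l$. So, from any index in $\{0,\dots,j_l\}$, the auxiliary chain jumps below $j_{l-1}$ with probability at least $\varepsilon$. Thus
\begin{equation}\label{few}
\widehat{\mathbf P}(\mathfrak n\leq R+1)\geq\varepsilon^{R+1}.
\end{equation}

If $\mathfrak n=R+1-j$ with $j\geq1$, the chain visits only $R-j$ indices other than $K$ and $-1$. It therefore jumps over at least $j$ of the rounds $I_1,\dots,I_R$. A jump over $I_{l+1},\dots,I_{l+b}$ requires the chosen card to lie in $E_{l,b}$, which has probability at most $\omega^b$ on $\mc G$. There are boundedly many ways of assigning the skipped rounds to the jumps, so
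\begin{equation}\label{toofew}
\widehat{\mathbf P}(\mathfrak n=R+1-j)\lesssim\omega^j.
\end{equation}
From \eqref{few} and \eqref{toofew},
\[
\Big|\widehat{\mathbf E}\big[(-N/M)^{\mathfrak n}\big]\Big|\geq(N/M)^{R+1}\big(\varepsilon^{R+1}-O(\omega/\varrho)-N/M\big).
\]
By Lemma~\ref{moments} and \eqref{scales}, for large $n$ we get
\[
\Delta:=\big|\mathbf E\,Z(\widetilde X)-n\varrho^2\big|\geq\tfrac12\varepsilon^{R+1}n\varrho^{R+1}
=\tfrac12\varepsilon^{R+1}\big(\sqrt n\,\varrho\big)\big(\sqrt n\,\varrho^R\big).
\]
Both factors in parentheses grow like positive powers of $n$, because $\beta>1/2$ and $R<\alpha$. The conditional variance is at most $n\varrho^2+\Delta=o(\Delta^2)$. Chebyshev's inequality gives $\mathbf P(\widetilde X\in\mc A)\to1$, uniformly on $\mc G_\varepsilon$. Hence
\[
\bb E[d_n(t_K)]\geq\bb P(\widetilde X\in\mc A)-\mathsf U(\mc A)-o(1)\geq\bb P(\mc G_\varepsilon)-o(1),
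\]
and \eqref{Geps} proves the lower bound.

\subsection{Upper bound}
The next lemma says that $r$ rounds mix the whole deck.

\begin{lemma}\label{entropy}
Let $K'=k_r-1$, and let $\nu$ be the law of $\pi_{K'}\cdots\pi_1$ under $\mathbf P$. Then $D(\nu|\mathsf U)\to0$, uniformly on $\mc G\cap\{k_r\leq K\}$.
\end{lemma}

Multiplication by an independent permutation does not increase the distance to $\mathsf U$. So \eqref{frame}, Lemma~\ref{entropy} and Pinsker's inequality show that, on this event, the law of $\widetilde X$ under $\mathbf P$ is within $o(1)$ of $\mathsf U$. By convexity, \eqref{donsker} and Lemma~\ref{evasion},
\[
\bb E[d_n(t_K)]\leq\bb P(k_r>K)+\bb P(\mc G^c)+o(1)\longrightarrow\Phi_r(s),
\]
which is the upper bound in Theorem~\ref{profile}.

\begin{proof}[Proof of Lemma~\ref{entropy}]
The sets $\Gamma_i$ are fixed throughout the proof. By \eqref{scales}, $N\omega^r\leq n\varrho^2\omega^{r-1}\to0$. Hence $E_{0,r}$ is empty on $\mc G$.

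\smallskip
\textit{Step 1: revealing the cards.}
We follow the cards under the maps $\pi_i\cdots\pi_1$, and we reveal their final positions in an independent uniform order. Consider the stage at which $m$ cards are still hidden. Let $A_0$ be their set and $A_i=\pi_i\cdots\pi_1(A_0)$. Each $A_i$ is a uniform $m$-subset of $\bb Z_n$.

Condition on the order and on the whole trajectories of the cards outside $A_0$. This prescribes each $\pi_i$ outside $A_{i-1}$. What remains of the $\pi_i$ are independent uniform bijections from $A_{i-1}\setminus\Gamma_i$ to $A_i\setminus\Gamma_i$. For $x\in A_0$ and $y\in A_i$, write the conditional probability of $\{\pi_i\cdots\pi_1(x)=y\}$ as $1/m+q_i(x,y)$, and put
\[
Q_m=\sum_{x\in A_0}\sum_{y\in A_{K'}}q_{K'}(x,y)^2\leq m.
\]

By the chain rule, $D(\nu|\mathsf U)$ is the sum over $m$ of the mean relative entropy, with respect to the uniform law on $A_{K'}$, of the final position of the next card given those already revealed. By convexity, conditioning on the trajectories can only increase these terms. If the next card is $x$, the resulting relative entropy is at most $m\sum_yq_{K'}(x,y)^2$. Given $A_0$ and the trajectories, $x$ is uniform in $A_0$. Therefore
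\begin{equation}\label{chain}
D(\nu|\mathsf U)\leq\sum_{m=1}^n\mathbf E\,Q_m.
\end{equation}
If $A_0\cap\Gamma_1$ is empty, then $Q_m=0$. So $\mathbf E\,Q_m\leq m^2\varrho$, and the terms with $m<\log^5n$ contribute $o(1)$ to \eqref{chain}.

\smallskip
\textit{Step 2: counting hidden cards.}
Let $m\geq\log^5n$ and $\delta=\delta_m=(\log^2n)/m$. We may assume that $3\varrho+\delta\leq1/4$. A hypergeometric variable with mean $a$ exceeds $z\geq a$ with probability at most $(ea/z)^z$~\cite{Hoe}. Since $K'\leq n^2$, a union bound shows that, outside an event of probability $o(n^{-2})$,
\begin{equation}\label{counts}
|A_i\cap\Gamma_{i'}|\leq m(3\varrho+\delta),\qquad|A_i\cap E_{l,j}|\leq m(3\varrho\,\omega^j+\delta)
\end{equation}
for all $i,i'\leq K'$ and $l+j\leq r$. The exceptional events contribute $o(1)$ to \eqref{chain}, so we assume \eqref{counts}.

\smallskip
\textit{Step 3: each round gains a factor $\varrho$.}
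Fix $x\in A_0\cap\Gamma_1$. Let $i(x)$ be the first $i\geq1$ with $x\notin\Gamma_i$, and let $l(x)$ be the round that contains it. We have $l(x)\leq r$ because $E_{0,r}$ is empty. For $i\geq1$, the function $m\,q_i(x,\cdot)$ equals a constant $b_i$ on $A_i\setminus\Gamma_i$. Put also $b_{-1}=b_0=-1$ and $I_0=\{-1,0\}$.

For $i<i(x)$ we have $b_i=-1$. At step $i(x)$ the card becomes uniform on at least $m/2$ sites, so that $|m\,q_{i(x)}(x,\cdot)|\leq1$. Later steps only average and relocate these values. Hence
\[
e_l:=\max_{i\in I_l}|b_i|\leq1\qquad(0\leq l\leq r).
\]
For $i\geq i(x)$ and $y\in A_i\cap\Gamma_i$ we have
\begin{equation}\label{frozen}
m\,q_i(x,y)=b_{\last(i,y)}.
\end{equation}
As $q_i(x,\cdot)$ has sum zero, it follows that
\[
|b_i|\leq\frac2m\sum_{y\in A_i\cap\Gamma_i}|b_{\last(i,y)}|.
\]
Take $i\in I_l$ with $l>l(x)$. If $\last(i,y)\in I_{l-1-j}$ with $j\geq1$, then $y\in E_{l-1-j,j}$. Sorting the sites $y$ by the round of $\last(i,y)$ and using \eqref{counts}, we find
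\[
e_l\leq2(3\varrho+\delta)\,e_l+2\sum_{j=0}^{l-1}(3\varrho\,\omega^j+\delta)\,e_{l-1-j}.
\]
The first term on the right is at most $e_l/2$, and $\omega\leq\varrho$. Thus $e_l\lesssim\delta+\sum_j\varrho^{j+1}e_{l-1-j}$, and induction on $l$ yields
\begin{equation}\label{decay}
e_l\lesssim\varrho^{(l-l(x))_+}+\delta\qquad(0\leq l\leq r).
\end{equation}

\smallskip
\textit{Step 4: summation.}
Let $0\leq j,j'\leq r-1$. By \eqref{counts}, at most $m(3\varrho\,\omega^j+\delta)$ cards $x\in A_0\cap\Gamma_1$ have $l(x)=j+1$, since for $j\geq1$ these cards lie in $E_{0,j}$. Likewise, at most $m(3\varrho\,\omega^{j'}+\delta)$ sites $y\in A_{K'}\cap\Gamma_{K'}$ have $\last(K',y)\in I_{r-j'}$, since for $j'\geq1$ these sites lie in $E_{r-j',j'}$. As $E_{0,r}$ is empty, all such $x$ and $y$ are accounted for. By \eqref{frozen} and \eqref{decay},
\begin{align*}
\sum_{x\in A_0\cap\Gamma_1}\ \sum_{y\in A_{K'}\cap\Gamma_{K'}}q_{K'}(x,y)^2
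&\lesssim\sum_{j,j'=0}^{r-1}(\varrho\,\omega^j+\delta)(\varrho\,\omega^{j'}+\delta)\big(\varrho^{(r-1-j-j')_+}+\delta\big)^2\\
&\lesssim\varrho^2\max\{\omega,\varrho^2\}^{r-1}+\delta(\varrho+\delta).
\end{align*}

Suppose that a vector has sum zero and is constant on a set containing at least half of its coordinates. By the Cauchy--Schwarz inequality, that set carries at most half of its squared norm. The matrix $q_{K'}$ has zero row and column sums, its rows with $x\notin\Gamma_1$ coincide, and its columns with $y\notin\Gamma_{K'}$ coincide. So $Q_m$ is at most four times the sum in the last display. Returning to \eqref{chain} and summing over $m\geq\log^5n$,
\[
D(\nu|\mathsf U)\lesssim n\varrho^2\max\{\omega,\varrho^2\}^{r-1}+\varrho\log^3n+\frac1{\log n}+o(1),
\]
which vanishes by \eqref{scales}.
\end{proof}

\subsection{The alternating group}
It remains to prove the last assertion of Theorem~\ref{profile}. Section~\ref{s3} and Lemmas~\ref{occupation} and~\ref{evasion} apply as written when $H=\Alt(B)$. The only change is that the factors in \eqref{frame}, which we now call $\pi_i'$, are uniform on $\Alt(\bb Z_n\setminus\Gamma_i)$.

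Let $\pi_i$ be independent and uniform on $\Sym(\bb Z_n\setminus\Gamma_i)$, as before. Let $\vartheta$ be an independent fair choice between the identity and a fixed transposition supported outside $\Gamma_1$. Then $\pi_1'\vartheta$ has the law of $\pi_1$. Moreover $\pi'_{i+1}\pi_i$ has the law of $\pi_{i+1}\pi_i$, since some transposition is supported outside $\Gamma_i\cup\Gamma_{i+1}$ and left multiplication by it preserves the law of $\pi_i$. By induction, $\pi'_K\cdots\pi'_1\vartheta$ has the law of $\pi_K\cdots\pi_1$.

It follows that the distance from $\pi'_K\cdots\pi_1'$ to the uniform measure on $A_n$ equals the distance from $\pi_K\cdots\pi_1$ to $\mathsf U$. This gives the upper bound. It also follows that $\pi'_K\cdots\pi'_1$ has the law of $\pi_K\cdots\pi_1$ conditioned to be even, an event of probability $1/2$. So the two error probabilities $\mathsf U(\mc A)$ and $\mathbf P(\widetilde X\notin\mc A)$ of Section~\ref{lower} are at most doubled. This gives the lower bound and ends the proof of Theorem~\ref{profile}.

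\section{Proof of Theorem \ref{move}}\label{s5}

We encode a bounded expanding set in the single permutation $h$, recover it by short words, and then glue translates of the resulting subgroup. We use the following result in its spectral form.

\begin{theorem}[Kassabov \cite{Kas}]\label{kassabov}
There are absolute constants $L\in\bb N$ and $\kappa>0$ such that, for every $m\geq5$, the group $A_m$ has generators $a_1,\dots,a_L$, not necessarily distinct, for which the random walk with steps $a_1^{\pm1},\dots,a_L^{\pm1}$ has spectral gap at least $\kappa$.
\end{theorem}

Every irreducible representation occurs in the regular one. So, in any unitary representation of $A_m$, a vector $f$ is within $(2\kappa)^{-1/2}\max_j\|a_jf-f\|$ of an invariant vector, and
\begin{equation}\label{expander}
\max_{g\in A_m}\|gf-f\|\leq\sqrt{2/\kappa}\,\max_j\|a_jf-f\|.
\end{equation}

Let $q=2^{2L+3}$, $M_0=5q$, $J=\lfloor M/q\rfloor-2\geq3$ and
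\[
\Lambda=\{jq+1,\ jq+2;\ 1\leq j\leq J\}.
\]
Put $d_*=M-Jq-2$, so that $2q-2\leq d_*<3q$. The translates $\Lambda+d$ with $-q\leq d\leq d_*$ have union $B$. Those with $d$ even and $|d|<q/2$ are pairwise disjoint.

Let $a_1,\dots,a_L$ be the generators of $\Alt(\Lambda)$ given by Theorem~\ref{kassabov}. Every even permutation is a commutator in the symmetric group~\cite{Ore}. We may thus write $a_j=[g_{2j-1},g_{2j}]$ with $g_1,\dots,g_{2L}\in\Sym(\Lambda)$. Let $s_i=2^{i+1}$ and define
\[
h=\prod_{i=0}^{2L}c^{s_i}g_ic^{-s_i},
\]
where $g_0\in\Sym(\Lambda)$ is chosen to give $h$ the prescribed parity. The factors are supported in the disjoint subsets $\Lambda+s_i$ of $B$.

The conjugate $h_i=c^{-s_i}hc^{s_i}$ is the product of $g_i$ and a permutation supported in $\bigcup_{i'\neq i}(\Lambda+s_{i'}-s_i)$. A nonzero difference of two powers of $2$ determines both of them. So, for different values of $i$, these unions are disjoint from each other and from $\Lambda$. Therefore
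\begin{equation}\label{decode}
[h_{2j-1},h_{2j}]=[g_{2j-1},g_{2j}]=a_j.
\end{equation}

Now fix a vector $f$, write $\ell(g)=\|gf-f\|$, and let $\ell_*$ be the maximum on the right-hand side of \eqref{kazhdan}. We have $\ell(gg')\leq\ell(g)+\ell(g')$ and $\ell(g^{-1})=\ell(g)$. For $g,g'\in\{c,\sigma\}$,
\[
g^{-1}g'=(cg)^{-1}(cg'),\qquad g(g')^{-1}=(gc)(g'c)^{-1}.
\]
Hence a word of even length $u$ in $c^{\pm1},\sigma^{\pm1}$ satisfies $\ell\leq u\ell_*$. Since $h=c\sigma$, identity \eqref{decode} writes $c^da_jc^{-d}$, for $|d|\leq3q$, as a word whose length is even and bounded by an absolute constant. Applying \eqref{expander} to the group $\Alt(\Lambda+d)$, we find an absolute constant $C_2$ such that
\begin{equation}\label{translates}
\ell\leq C_2\ell_*\quad\text{on }\Alt(\Lambda+d),\qquad-q\leq d\leq d_*.
\end{equation}

To glue these groups we claim that, if $|W\cap W'|\geq\max\{2,|W'\setminus W|\}$, then
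\begin{equation}\label{glue}
\Alt(W\cup W')=\Alt(W)\Alt(W')\Alt(W).
\end{equation}
Indeed, take $g\in\Alt(W\cup W')$ and let $F=g^{-1}(W'\setminus W)$. Choose $\gamma_1\in\Sym(W)$ sending $F\cap W$ into $W\cap W'$. Then $\gamma_1(F)\subset W'$, so some $\gamma_2\in\Sym(W')$ satisfies $\gamma_2\gamma_1=g$ on $F$. The permutation $\gamma_3=g(\gamma_2\gamma_1)^{-1}$ fixes $W'\setminus W$ pointwise and thus lies in $\Sym(W)$. Each $\gamma_i$ is even, or is an even permutation times a fixed transposition of $W\cap W'$. This transposition normalizes $\Alt(W)$ and $\Alt(W')$, so its occurrences can be moved to the right, where they cancel because $g$ is even. This proves \eqref{glue}.

Two consecutive translates of $\Lambda$ share $J$ of their $2J$ points. We may therefore apply \eqref{glue} with $W'=\Lambda+d$ and $W=\bigcup_{-q\leq d'<d}(\Lambda+d')$, successively for $d=-q+1,\dots,d_*$. There are fewer than $4q$ steps, so \eqref{translates} gives $\ell\leq3^{4q}C_2\ell_*$ on $\Alt(B)$. Finally, if $h$ is odd, then $\Sym(B)=\Alt(B)\cup h\Alt(B)$ and $\ell(h)\leq\ell_*$. In both cases \eqref{kazhdan} holds with $C_0=3^{4q}C_2+1$. \qed

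\end{document}
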